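# The Information Loss of Compressed Sensing within the Sparse Linear Gaussian Model: A Le Cam Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many compressive measurements $y=Hx+n$ of an $S$-sparse vector $x\in\mathbb R^N$ can replace the uncompressed observation $z=x+n$ in all statistical problems with bounded loss simultaneously. Let $H$ be an $M\times N$ Gaussian matrix and let $D\asymp S\log(eN/S)$. We find three thresholds. The vector $z$ can be synthesized from $(H,y)$, with vanishing total variation error and an arbitrarily small increase in noise, if and only if $M\gg D$. It can be synthesized with no increase in noise if and only if $M\gg D^{3/2}$. The two models are asymptotically equivalent in Le Cam's sense if and only if $M\gg D^2$. The first two results hold for every star-shaped parameter set, with $D$ its local metric dimension. For $S\le N^{2/3-\eta}$, no random matrix with normalized columns improves on the exponent $3/2$. Randomness is essential: every deterministic matrix with $o(N)$ rows has asymptotically maximal deficiency, whatever its restricted isometry constant. A random permutation of the columns of any sufficiently incoherent matrix restores equivalence.

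**Keywords:** Sparsity, compressed sensing, denoising, Le Cam deficiency, asymptotic equivalence, sufficiency, debiasing.

## I. Introduction

We compare two ways of observing an unknown vector $x\in\mathbb R^N$ with at most $S$ nonzero entries. In the *sparse linear Gaussian model* (SLGM), one observes $y=Hx+n\in\mathbb R^M$, where $H$ is a known matrix with normalized columns and $n$ is white Gaussian noise. Compressed sensing (CS) is the case $M\ll N$. In the *sparse signal in noise model* (SSNM), one observes $z=x+n$. The SSNM is far better understood, and it is routinely used as a guide to the SLGM.

Our question is when this practice is justified: how many compressive measurements are worth as much as $z$? Jung, Schmutzhard, Hlawatsch, Ben-Haim, and Eldar [1] computed the minimum achievable estimator variance for the SSNM and bounded it from below for the SLGM. They noticed [1, Sec. VII-C] that, for a matrix with a small restricted isometry constant, their bound nearly coincides with its SSNM version. As far as that bound can tell, compression loses no information.

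Further evidence comes from the minimax mean squared error (MSE), whose leading term is the same in both models when $S\ll N$ and $M\gg S\log(N/S)$ [2]. The decoupling principle [3] and the theory of debiased estimators [4], [5] point the same way. Closest to our work, Ndaoud and Tsybakov [6] split the sample and debias a preliminary estimate. This yields statistics that are individually conditionally Gaussian, and it carries support recovery bounds from the SSNM to the SLGM. Each of these results concerns a particular loss, a particular estimator, or low-dimensional features of a distribution. In the opposite direction, the energy of $y$ is known to reveal signals that are undetectable from $z$ [7].

The notion that covers all decision problems at once is Le Cam's deficiency [8], [9]. It has been computed for linear Gaussian models with unrestricted parameters [10], and it underlies the equivalence theory of smooth nonparametric models [11]–[14]. In [15] it is used to compare the SSNM with itself at two noise levels. We know of no earlier determination of when the deficiencies between CS and the SSNM vanish.

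Our main contribution is such a determination for Gaussian matrices. With $D\asymp S\log(eN/S)$, each condition below is necessary and sufficient.

| Property | Condition |
|---|---|
| CS can emulate the SSNM at every strictly higher noise level | $M/D\to\infty$ |
| CS can emulate the SSNM at the same noise level | $M/D^{3/2}\to\infty$ |
| Each model can emulate the other | $M/D^{2}\to\infty$ |

No relation between $S$ and $N$ is assumed. The first two lines hold for every star-shaped parameter set, including block-sparse vectors, low-rank matrices, and $\ell_q$-balls. Between the first two thresholds, compression costs a relative loss in signal-to-noise ratio of exact order $D/M$.

We then treat general matrices. In the range $S\le N^{2/3-\eta}$, no normalized ensemble is lossless with $o(D^{3/2})$ rows. No deterministic matrix is lossless with $o(N)$ rows, so the restricted isometry property alone does not suffice. Low coherence together with a random permutation of the columns does suffice.

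Section II specifies the models, and Section III reviews the comparison of experiments. Sections IV and V establish the three thresholds. Section VI concerns general measurement matrices.

*Notation and basic definitions.* The symbols $c,C$ denote positive universal constants that may change from line to line. Logarithms are natural, $(t)_+=\max\{t,0\}$, and $\Phi$ is the standard normal distribution function. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\mathrm{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. The $j$th column of $H$ is $h_j$. Limits refer to arbitrary sequences of models, and $O_{\mathsf P}$ denotes boundedness in probability. We use the increasing function
$$\psi(v)=v-\log(1+v)\ \ge\ \tfrac14\min\{v,v^2\},\qquad v\ge0 .$$
The standard concentration inequalities used below can be found in [16].

## II. The Sparse Linear Gaussian Model and Its Dimension

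The noise variance is known, and we rescale $x$ so that it equals $1$. For a parameter set $\mathcal X\subseteq\mathbb R^N$, we consider three experiments indexed by $x\in\mathcal X$:

- In $\mathcal E_H$, one observes $(H,y)$, where $y=Hx+n$ and $n\sim\mathcal N(0,I)$. The matrix $H\in\mathbb R^{M\times N}$ may be random. It is independent of $n$, and its law does not depend on $x$.
- $\mathcal E_{\rm CS}$ is the special case in which $H$ has i.i.d. $\mathcal N(0,1/M)$ entries.
- In $\mathcal F_\varepsilon$, one observes $z\sim\mathcal N(x,(1+\varepsilon)I)$.

For $\mathcal X=\mathcal X_S=\{x:\|x\|_0\le S\}$, the experiment $\mathcal F_0$ is the SSNM.

We assume that $\mathcal X$ is *star-shaped*: it has a center to which each of its points is joined by a segment in $\mathcal X$. Let $\mathcal P(r)$ be the largest number of points of $\mathcal X$ that lie in a common closed ball of radius $r$ and have pairwise distances greater than $r/2$. Shrinking toward the center shows that $\mathcal P$ is nonincreasing. We define the *dimension*
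$$D=\sup\{r^2:\ \log\mathcal P(r)\ge r^2\}$$
and assume throughout that $D\ge1$. Local entropy quantities of this kind govern the minimax MSE in $\mathcal F_0$ [17]. By monotonicity,
$$\log\mathcal P(r)\le D\ \text{ for } r>\sqrt D,\qquad \log\mathcal P(r)\ge D\ \text{ for } r<\sqrt D. \tag{1}$$

For the cone $\mathcal X_S$, the function $\mathcal P$ is constant and at least $4$. With $B=\lfloor N/S\rfloor$,
$$0.3\,S\log(2B)\ \le\ D\ \le\ \log\tbinom NS+S\log5 .$$
The upper bound is the volume bound on each coordinate subspace. For the lower bound, take the vectors with one entry $\pm S^{-1/2}$ in each of $S$ blocks of length $B$. A greedy choice gives at least $(2B)^{7S/8}e^{-0.38S}$ of them that differ pairwise in more than $S/8$ blocks. Hence $D\asymp S\log(eN/S)$.

## III. Basic Elements of the Comparison of Experiments

Let $\mathcal E=(P_x)$ and $\mathcal F=(Q_x)$ be experiments. The *error* of a Markov kernel $K$ from $\mathcal E$ to $\mathcal F$ is $\sup_x\mathrm{TV}(KP_x,Q_x)$. The *deficiency* $\delta(\mathcal E,\mathcal F)$ is the infimum of this error over $K$. The *Le Cam distance* is
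$$\Delta(\mathcal E,\mathcal F)=\max\{\delta(\mathcal E,\mathcal F),\delta(\mathcal F,\mathcal E)\}.$$
Deficiencies obey the triangle inequality and do not increase when the parameter set is restricted.

We also use Le Cam's randomization criterion [8, Ch. 2], [9, Ch. 6]. For dominated experiments on Euclidean spaces, $\delta(\mathcal E,\mathcal F)$ is the supremum of the Bayes risk in $\mathcal E$ minus the Bayes risk in $\mathcal F$. The supremum is over finitely supported priors, finite action sets, and losses with values in $[0,1]$.

A kernel with error $\delta$ transfers every procedure, together with its whole distribution. For example, an estimator with values in $[-1,1]$ in $\mathcal F$ gives one in $\mathcal E$ whose bias and variance functions differ from the original ones by at most $2\delta$ and $5\delta$, uniformly on $\mathcal X$.

Our lower bounds use Cantelli's inequality in the form
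$$\mathsf P\{U>0\}\le\delta<1\quad\Longrightarrow\quad \mathsf EU\le\sqrt{\tfrac{\delta}{1-\delta}\operatorname{Var}U}. \tag{2}$$
They also use the following lemma, which adapts the information-density converses of channel coding [18].

**Lemma III.1.** *Let $x$ have a finitely supported prior $\pi$. Let $w$ and $z$ be the observations in two experiments with positive likelihoods, and put*
$$\imath_1(x,w)=\log\frac{\pi(x|w)}{\pi(x)},\qquad \imath_2(x,z)=\log\frac{\pi(x|z)}{\pi(x)},\qquad V_i=\mathsf E\operatorname{Var}(\imath_i\mid x).$$
*Suppose that some kernel from the first experiment to the second has error $\delta<1$. Then there are a coupling and a random variable $T\ge0$ with $\mathsf P\{T>t\}\le e^{-t}$ such that*
$$\mathsf P\{\imath_2(x,z)>\imath_1(x,w)+T\mid x\}\le\delta . \tag{3}$$
*Moreover, the mutual informations satisfy*
$$I(x;z)-I(x;w)\le1+\sqrt{\tfrac{\delta}{1-\delta}}\,\big(\sqrt{V_1}+\sqrt{V_2}+\sqrt2\big). \tag{4}$$

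*Proof.* Let $z'$ be the output of the kernel, and let $T'=\imath_2(x,z')-\imath_1(x,w)$. Given $(w,z')$, the law of $x$ is $\pi(\cdot|w)$, so $\mathsf Ee^{T'}=1$. Put $T=(T')_+$. Given $x$, couple $z$ with $z'$ so that they differ with probability at most $\delta$. This proves (3). For (4), apply (2) to $\imath_2-\imath_1-T$ conditionally on $x$, average over $x$, and use $\mathsf ET\le1$ and $\mathsf ET^2\le2$. ∎

## IV. The Information Loss of Gaussian Measurements

### A. The Thresholds $D$ and $D^{3/2}$

**Theorem IV.1.** *Consider a star-shaped set of dimension $D\ge1$. For all $M\ge1$ and $0\le\varepsilon\le1$, the deficiency $\delta=\delta(\mathcal E_{\rm CS},\mathcal F_\varepsilon)$ satisfies*
$$\delta\ \le\ C\sqrt{\frac DM}+C\sqrt D\,\Big(\frac{CD}{M}-\varepsilon\Big)_+ \tag{5}$$
*and*
$$\sqrt{\frac{\delta}{1-\delta}}\ \ge\ \frac{\sqrt D}{32}\Big(c\min\Big\{1,\frac DM\Big\}-\varepsilon\Big)-\frac C{\sqrt D}. \tag{6}$$

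**Corollary IV.2.** *For any sequence of such models, the following holds:*

1. *$\delta(\mathcal E_{\rm CS},\mathcal F_\varepsilon)\to0$ for every fixed $\varepsilon\in(0,1]$ if and only if $M/D\to\infty$.*
2. *$\delta(\mathcal E_{\rm CS},\mathcal F_0)\to0$ if and only if $M/D^{3/2}\to\infty$. If $M/D^{3/2}\to0$, this deficiency tends to $1$.*
3. *If $M/D\to\infty$ and $M/D^{3/2}\to0$, then $\delta(\mathcal E_{\rm CS},\mathcal F_\varepsilon)$ tends to $0$ for $\varepsilon\ge CD/M$ and to $1$ for $\varepsilon\le cD/M$.*

*Proof.* Everything follows directly from (5) and (6), except necessity along subsequences on which $D$ is bounded and $M$ is constant. By (1), $\mathcal X$ contains two points more than $1/4$ apart, and hence a segment of length $1/8$. The total variation distance between the observations at its endpoints is $2\Phi(\frac1{16\sqrt{1+\varepsilon}})-1$ in $\mathcal F_\varepsilon$. In $\mathcal E_{\rm CS}$ it is $2\,\mathsf E\Phi(\zeta/16)-1$, where $M\zeta^2\sim\chi^2_M$. Since $\Phi$ is concave on $\mathbb R_+$ and $\mathsf E\zeta<1$, the second distance is strictly smaller for small $\varepsilon$. The difference is at most $2\delta$. ∎

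The variance at a single parameter value need not reflect these thresholds. In $\mathcal E_{\rm CS}$, the estimator $x_{0,k}+h_k^T(y-Hx_0)$ of $x_k$ is unbiased everywhere and has the same variance at $x_0$ as $z_k$, even when $M=1$.

### B. Local Conversions

**Lemma IV.3.** *Let $H$ have $m\le M$ rows with i.i.d. $\mathcal N(0,1/M)$ entries, and let $y=Hu+n$. Put $\kappa=(1+\varepsilon)^{-1/2}$ and $\gamma=\kappa\sqrt{m/M}$. There are two kernels, not depending on $u$, with the following properties:*

1. *The first uses only $(y,H^Ty)$. The total variation distance of its output from $\mathcal N(\gamma u,I)$ is at most $2\|u\|/\sqrt M+\|u\|(\|u\|^2/M-\varepsilon)_+$.*
2. *For $\varepsilon=0$, the second maps $\mathcal N(\gamma u,I)$ to within $(\|u\|+\|u\|^2)/\sqrt M$ of the law of $(H,y)$.*

*Proof.* Put $A=\sqrt MH$, $t=\|u\|/\sqrt M$, and $b=(1+t^2)^{-1/2}$. Write $u=\|u\|\omega$ with $\|\omega\|=1$. Then $y\sim\mathcal N(0,b^{-2}I)$. Given $y$, the rows of $A$ are independent, and the $i$th has law
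$$\mathcal N\big(tb^2y_i\,\omega,\ I-t^2b^2\omega\omega^T\big). \tag{7}$$
Let $\zeta=b\|y\|/\sqrt m$, so that $\mathsf E(\zeta-1)^2\le\mathsf E(\zeta^2-1)^2=2/m$. Note that $\gamma u=\kappa t\sqrt m\,\omega$.

1) With an independent $\xi\sim\mathcal N(0,I)$, output
$$\alpha\,\frac{A^Ty}{\|y\|}+\sqrt{1-\alpha^2}\,\xi,\qquad \alpha=\min\Big\{1,\frac{\kappa\|y\|}{\sqrt m}\Big\}.$$
By (7), given $y$ this vector is Gaussian with mean $t\sqrt m\min\{b\zeta,\kappa\zeta^2\}\,\omega$ and covariance $I-\alpha^2t^2b^2\omega\omega^T$. It differs from the target only along $\omega$. We have
$$|\min\{b\zeta,\kappa\zeta^2\}-\kappa|\le|\zeta^2-1|+(\kappa-b)_+\le|\zeta^2-1|+\tfrac12(t^2-\varepsilon)_+ .$$
For $0\le v<1$, the distance between $\mathcal N(a,1-v)$ and $\mathcal N(a',1)$ is at most $v+|a-a'|/\sqrt{2\pi}$. Since $t^2b^2\le t/2$, averaging over $y$ bounds the error by $2t+t\sqrt m\,(t^2-\varepsilon)_+$.

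2) Given $z\sim\mathcal N(\gamma u,I)$, draw $y\sim\mathcal N(0,I_m)$ and a standard Gaussian matrix $A_0$ independently. With $\hat y=y/\|y\|$, put $A=\hat yz^T+(I-\hat y\hat y^T)A_0$. Given $y$, this matrix has independent unit-variance Gaussian entries and mean $t\sqrt m\,\hat y\omega^T$. By (7) and the chain rule, the Kullback–Leibler divergence of the true law of $(A,y)$ from this one is
$$\frac{mt^4}{2(1+t^2)}+\frac{mt^2}2\,\mathsf E(b\zeta-1)^2\ \le\ \tfrac32mt^4+2t^2,$$
where we used $1-b\le t$. Pinsker's inequality bounds the error by $\sqrt m\,t^2+t$. ∎

To apply the lemma, we need a preliminary estimate of $x$.

**Lemma IV.4.** *Let $M\ge48D$ and $y=Hx+n$. Suppose that either $H$ is as in Lemma IV.3 with $m\ge M/3$, or $H=\gamma I$ with $1/6\le\gamma^2\le1$. Then there is an estimator $\hat x$ such that, for all $x\in\mathcal X$ and $s\ge1$,*
$$\mathsf P\{\|\hat x-x\|^2>sD\}\le(C_0/s)^{3D},$$
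*where $C_0$ is universal.*

*Proof.* Let $\mathcal G$ be a maximal subset of $\mathcal X$ with pairwise distances greater than $2\sqrt D$. Let $\hat x$ minimize $\|y-Hx'\|$ over $x'\in\mathcal G$. By repeated use of (1), the points of $\mathcal X$ within distance $2^j\sqrt D$ of $x$ can be covered by $e^{jD}$ balls of radius $\sqrt D$. Hence at most $e^{jD}$ of them belong to $\mathcal G$.

Fix $x+u_0\in\mathcal G$ with $\|u_0\|^2\le4D$. The point $x+u$ can be selected only if $\ell(u)\ge\ell(u_0)$, where $\ell(u)=2n^THu-\|Hu\|^2$. By the Markov and Cauchy–Schwarz inequalities, this has probability at most
$$\big(\mathsf Ee^{\ell(u)/4}\,\mathsf Ee^{-\ell(u_0)/4}\big)^{1/2}=\big(\mathsf Ee^{-\|Hu\|^2/8}\,\mathsf Ee^{3\|Hu_0\|^2/8}\big)^{1/2}.$$
Let $\|u\|^2>4^iD$. For Gaussian $H$, the right side is at most
$$\Big(1+\frac{4^iD}{4M}\Big)^{-M/12}\Big(1-\frac{3D}M\Big)^{-M/4}\le e^D\Big(1+\frac{4^i}{192}\Big)^{-4D},$$
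because $M\log(1+a/M)$ increases with $M$. For $H=\gamma I$, it is at most $\exp(D-4^iD/96)$. Both bounds are at most $(C\,256^{-i})^D$.

Summing over dyadic shells, the probability that some point of $\mathcal G$ farther than $2^j\sqrt D$ from $x$ satisfies $\ell(u)\ge\ell(u_0)$ is at most
$$\sum_{i\ge j}e^{(i+1)D}(C\,256^{-i})^D\le(C\,64^{-j})^D.$$
This shows that the minimizer exists almost surely, and it proves the claim. ∎

### C. The Upper Bound

We prove (5) by the two-stage localization that Nussbaum [12] used for density estimation. The debiasing step is a self-normalized variant of the one in [6]. We may assume $M\ge48D$, since (5) is otherwise trivial.

Split the measurements into parts $w_1=(H_1,y_1)$ and $w_2=(H_2,y_2)$ with $m_1=\lfloor M/2\rfloor$ and $m_2=M-m_1$ rows. Let $z_i\sim\mathcal N(\gamma_ix,I)$ be independent, where $\gamma_i=\kappa\sqrt{m_i/M}$. Since $\gamma_1^2+\gamma_2^2=\kappa^2$, observing $(z_1,z_2)$ is equivalent to $\mathcal F_\varepsilon$ by sufficiency.

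Compute $\hat x$ from $w_1$ by Lemma IV.4, and put $u=x-\hat x$. Then $y_2-H_2\hat x=H_2u+n_2$, with $u$ independent of $(H_2,n_2)$. Apply the first kernel of Lemma IV.3 to this residual and add $\gamma_2\hat x$. This maps $(w_1,w_2)$ to $(w_1,z_2)$ with error at most
$$\sup_x\ \mathsf E\Big[\frac{2\|u\|}{\sqrt M}+\|u\|\Big(\frac{\|u\|^2}M-\varepsilon\Big)_+\Big]. \tag{8}$$
Let $C_1=eC_0$. Lemma IV.4 gives $\mathsf E\|u\|^2\le CD$ and
$$\mathsf E\big[\|u\|^3\,1\{\|u\|^2>C_1D\}\big]\le CD^{3/2}e^{-3D}\le C.$$
Hence (8) is at most $C\sqrt{D/M}+\sqrt{C_1D}\,(C_1D/M-\varepsilon)_+$.

Next, map $(w_1,z_2)$ to $(z_1,z_2)$ in the same way, now computing $\hat x$ from $z_2$. The same error bound holds, and the triangle inequality gives (5). ∎

For $\mathcal X_S$, the emulation can be performed in polynomial time. Use the square-root SLOPE estimator in the first stage and keep the $S$ largest entries of $z_2/\gamma_2$ in the second. For $M\ge CD$, both have squared error at most $CD$ with probability $1-Ce^{-cD}$ (see [6, Prop. 2.1] for the former). This adds $Ce^{-cD}$ to (5).

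### D. The Lower Bound

By (1), there is a set of at least $e^D$ points of $\mathcal X$ with pairwise distances greater than $\sqrt D/4$, contained in a ball of radius $\sqrt D/2$ about some $x_c$. Let $x$ be uniform on this set. We prove (6) by showing that compression lowers the mutual information by order
$$\Gamma=D\min\{1,D/M\},$$
while the information densities fluctuate only by $O(\sqrt D)$.

*Step 1: information increments.* As in [19], we add measurements one at a time. Consider $m$ compressive measurements together with $k$ independent observations $\mathcal N(x/\sqrt M,I)$. Let $I(m,k)$ be their mutual information with $x$. Let $v(m,k)\le D/(4M)$ be the minimum MSE divided by $M$. Then
$$I(m+1,k)-I(m,k)\le\tfrac12\log(1+v(m,k)), \tag{9}$$
$$\tfrac12v(m,k+1)\le I(m,k+1)-I(m,k)\le\tfrac12v(m,k). \tag{10}$$
Inequality (9) is the Gaussian maximum-entropy bound, since a new measurement can be predicted with MSE $1+v(m,k)$. Inequality (10) follows from the I-MMSE relation [20]: the derivative of the mutual information with respect to the signal-to-noise ratio is half the minimum MSE.

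For $m+k\le2M$, these bounds give $I(m,k)\le D/4$. By Fano's inequality, every decoder then errs with probability at least $3/4-\log2>1/20$. An estimate within $\sqrt D/8$ of $x$ can be decoded correctly, so $v(m,k)\ge D/(1280M)$. Thus, for a universal $c_0\in(0,1)$,
$$\tfrac12\psi(v(m,k))\ge c_0\Gamma/M\qquad\text{for } m+k\le2M .$$

*Step 2: exchanging the observations.* By (9) and (10),
$$I(m,k+1)-I(m+1,k)\ge\tfrac12\psi(v(m,k+1))-\tfrac12\log\frac{1+v(m,k)}{1+v(m,k+1)} .$$
Let $J=\lceil c_0\min\{M,D\}\rceil$ and $0\le j<J$. Sum over $0\le m<M$ with $k=M+j-m-1$. The left side telescopes to
$$I(0,M+j)-I(M,j)\le I(0,M)-I(M,0)+\frac{jD}{8M}.$$
Now average over $j$, which makes the logarithms telescope as well. We obtain
$$I(0,M)-I(M,0)\ge c_0\Gamma-\frac{(J-1)D}{8M}-\frac M{2J}\log\Big(1+\frac DM\Big).$$
The second term is at most $c_0\Gamma/8$. The third is at most $1/(2c_0)$ if $M\ge D$. If $M<D$, it is at most $\log(1+D)/(2c_0)\le c_0\Gamma/4+C$.

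The information in $\mathcal F_0$ is $I(0,M)$. By the I-MMSE relation, passing to $\mathcal F_\varepsilon$ lowers it by at most $\varepsilon D/8$. With $w=(H,y)$, we conclude that
$$I(x;z)-I(x;w)\ge c_0\Gamma/2-\varepsilon D/8-C. \tag{11}$$

*Step 3: fluctuations.* Write $u=x'-x$, so that $\|u\|^2\le D$, and let $\langle\cdot\rangle$ denote the posterior average over $x'$. Then
$$\imath_1=-\log\sum_{x'}\pi(x')\exp\big(n^THu-\tfrac12\|Hu\|^2\big).$$
Its gradients are $\nabla_n\imath_1=H(x-\langle x'\rangle)$ and $\nabla_H\imath_1=-\langle(y-Hx')u^T\rangle$. Optimality of the posterior mean gives
$$\mathsf E\|\nabla_n\imath_1\|^2\le\mathsf E\|H(x-x_c)\|^2\le D/4.$$
A posterior sample has the same joint law with $w$ as $x$ has. Therefore
$$\mathsf E\|\nabla_H\imath_1\|_F^2\le D\,\mathsf E\langle\|y-Hx'\|^2\rangle=DM.$$
The entries of $H$ have variance $1/M$, so the Gaussian Poincaré inequality yields $V_1\le5D/4$. Likewise, $\imath_2$ is a $\sqrt D$-Lipschitz function of the standardized noise, so $V_2\le D$.

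Hence $\sqrt{V_1}+\sqrt{V_2}+\sqrt2\le4\sqrt D$. Substituting this and (11) into (4) proves (6). ∎

## V. Asymptotic Equivalence of CS and the SSNM

Section IV transfers procedures from the SSNM to CS. Transferring lower bounds requires the opposite emulation.

**Theorem V.1.**

1. *For every star-shaped set of dimension $D\ge1$, $\ \Delta(\mathcal E_{\rm CS},\mathcal F_0)\le CD/\sqrt M$.*
2. *For $\mathcal X=\mathcal X_S$,*
$$\Delta(\mathcal E_{\rm CS},\mathcal F_0)\to0\quad\Longleftrightarrow\quad \frac{S\log(eN/S)}{\sqrt M}\to0 .$$
*If this ratio tends to infinity, then $\Delta(\mathcal E_{\rm CS},\mathcal F_0)\to1$.*

Thus, for $D^{3/2}\ll M\ll D^2$, the compressive measurements are strictly more informative than the direct observation. They emulate it with vanishing error, while the opposite deficiency tends to $1$.

The threshold $D^2$ is also exact for vectors with at most $S$ nonzero blocks among $L$ blocks of length $b$. That set has $D\le\log\binom LS+Sb\log5$, and it contains both $\mathbb R^{Sb}$ and the $S$-sparse vectors of $\mathbb R^L$.

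For Part 1, we may assume $M\ge48D$. Repeat Section IV-C in the opposite direction, using the second kernel of Lemma IV.3. At each stage, apply that kernel to $z_i-\gamma_i\hat x$ and add $H_i\hat x$ to the resulting measurements. This gives $\delta(\mathcal F_0,\mathcal E_{\rm CS})\le CD/\sqrt M$. By (5), the other deficiency obeys the same bound.

It remains to prove the lower bounds in Part 2.

### A. Reduction to Two Cases

Corollary IV.2 covers subsequences with bounded $M$. So let $M\to\infty$ and $D\ge L\sqrt M$ for a constant $L>0$. We show that the error $\delta$ of any kernel from $\mathcal F_0$ to $\mathcal E_{\rm CS}$ has a positive lower limit, which tends to $1$ as $L\to\infty$.

For $s\le S$, $B\ge2$, and $sB\le N$, we use the *block prior*. In each of $s$ blocks of length $B$, independently, one uniformly chosen entry equals $a$ and the others vanish. We take
$$a^2=\tfrac14\log B,\qquad E=\|x\|^2=sa^2 .$$

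Start from $s=\min\{S,\lfloor N/2\rfloor\}$ and $B=\lfloor N/s\rfloor$, for which $E\ge cD$. Lowering $s$ or $B$ by one changes $E$ by a factor of at most $2$, so we can arrange that $E\asymp L\sqrt M$. If now $B<s^2$, replace $B$ by $\min\{B,\lfloor\sqrt s\rfloor\}$. This changes $E$ by a bounded factor.

Passing to a subsequence, we have
$$E/\sqrt M\to\theta\asymp L,\qquad\text{and either } B\ge s^2\ \text{ or }\ B\le\sqrt s .$$
Unused coordinates carry only noise, so we may set $N=sB$.

### B. The Case $B\ge s^2$

Here we use the energy statistic, as in [7]. Fix $K=\lceil\sqrt\theta\rceil$, and multiply $x$ by $\sqrt{l/K}$, where $l$ is uniform on $\{0,\dots,K\}$. For each $l$, the $\chi^2$ divergence of the law of $z$ from $\mathcal N(0,I)$ is at most
$$\big(1+e^{a^2}/B\big)^s-1\le\exp(sB^{-3/4})-1\to0 .$$
So $l$ cannot be guessed from $z$ with probability above $1/(K+1)+o(1)$.

In $\mathcal E_{\rm CS}$, the statistic $(\|y\|^2-M)/\sqrt M$ converges in law to $\mathcal N(\theta l/K,2)$. Guessing the nearest mean therefore gives
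$$\liminf\delta\ge\frac K{K+1}\Big(2\Phi\Big(\frac{\theta}{2\sqrt2K}\Big)-1\Big).$$
This is positive and tends to $1$ as $\theta\to\infty$.

### C. The Case $B\le\sqrt s$

Now $s\to\infty$ and $N/M\to0$, so the energy is easy to estimate in both models. We use a different feature of CS. Given $y$, the rows of $H$ have reduced variance in the direction of $x$ (compare the use of negative spikes in [21]). We show that this cannot be forged from $z$.

*Step 1: the SSNM posterior.* Let $\bar x(z)$ be the posterior mean and $u=x-\bar x(z)$. The blocks $x_b$ are independent given $z$. Let $p_b$ be the posterior probability of the true position $j$ in block $b$, and let $\bar z_b$ be the average of $z$ over that block. Jensen's inequality gives $p_b\le B^{-1}e^{a(z_j-\bar z_b)}$, so
$$\mathsf Ep_b^2\le B^{-2}e^{4a^2}=1/B .$$
Direct computation gives $u_b^Tx_b=a^2(1-p_b)$ and $\|u_b\|^2=a^2(1-2p_b+\mathsf E[p_b|z])$. Hence
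$$\|u\|^2\le2E,\qquad \operatorname{Var}\|u\|^2\le9sa^4/B=9E^2/N. \tag{12}$$
Put $\rho=\mathsf E\|u\|^2$.

*Step 2: a pair that the SSNM would have to emulate.* Let the rows of $O_y$ be an orthonormal basis of $y^\perp$, and put $H'=O_yH$. By (7), given $x$, the matrix $H'$ is independent of $(y,H^Ty)$. It has $M-1$ independent rows with law $\mathcal N(0,\Sigma/M)$, where
$$\Sigma=I-xx^T/(M+E).$$
Apply the first kernel of Lemma IV.3 to all $M$ measurements, with $\varepsilon=0$. Its error is at most $2\sqrt{E/M}+E^{3/2}/M\to0$.

Composing kernels, we can generate from $z$ a pair $(\tilde z,\tilde H)$ whose law given $x$ is within $\delta+o(1)$ of that of $(z',H')$. Here $z'\sim\mathcal N(x,I)$ is independent of $H'$ given $x$. Couple the two pairs so that they agree with probability at least $1-\delta-o(1)$.

*Step 3: regularity.* Let $W$ be $H'^TH'$ with its $B\times B$ diagonal blocks set to zero. Call such a matrix *regular* if
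$$\|W\|\le\lambda:=6\sqrt{N/M},\qquad \sum_{i,j\in\mathcal I}W_{ij}^2\le\frac{81s^2}M \tag{13}$$
for every set $\mathcal I$ that contains one index from each block. We claim that $W$ is regular with probability tending to $1$.

The divergence of the law of $H'$ from its law under $\Sigma=I$ is $O(E^2/M)=O(1)$. Since $P(A)\le(\mathrm{KL}(P\|Q)+\log2)/\log(1/Q(A))$, it suffices to treat $\Sigma=I$.

In that case, the standard singular value bounds give $\|H'^TH'-I\|\le3\sqrt{N/M}$ with probability tending to $1$. The block-diagonal part of a matrix has no larger norm than the matrix, so the first condition in (13) follows.

For the second condition, let $\sigma_i$ be the singular values of $H'_{\mathcal I}$, and put $r_{\mathcal I}^2=\sum_i(\sigma_i-1)^2$. The variable $r_{\mathcal I}$ is an $M^{-1/2}$-Lipschitz function of the standardized entries, and
$$\mathsf Er_{\mathcal I}^2\le\mathsf E\|H_{\mathcal I}'^TH'_{\mathcal I}-I\|_F^2\le4s^2/M.$$
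Thus $\max_{\mathcal I}r_{\mathcal I}\le3s/\sqrt M$, except with probability $B^se^{-s^2/2}\to0$. On both events, $\sigma_i\le2$ and so $|\sigma_i^2-1|\le3|\sigma_i-1|$. This proves the claim.

*Step 4: a statistic of the true pair.* Put $u'=x-\bar x(z')$ and
$$F=u'^TWu'+\lambda(\|u'\|^2-\rho).$$
Let $Q$ be $u'u'^T$ with its diagonal blocks set to zero. Then $u'^TWu'=\operatorname{tr}(H'QH'^T)$, with $\operatorname{tr}Q=0$ and $\|Q\|_F\le2E$. Given $(x,z')$, this variable has variance at most $8E^2/M$ and mean
$$-\frac{M-1}{M(M+E)}\,x^TQx=-\frac{M-1}{M(M+E)}\,a^4\sum_{b\ne b'}(1-p_b)(1-p_{b'}),$$
where the $p_b$ are now computed from $z'$. They are i.i.d. in $[0,1]$ with mean at most $2^{-1/2}$. In particular, the conditional mean has variance $O(\theta^4/s)\to0$. Together with (12), this shows that eventually
$$\mathsf EF\le-\theta^2/12,\qquad\operatorname{Var}F\le C\theta^2. \tag{14}$$

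*Step 5: the emulated pair.* Form $\tilde W$ from $\tilde H$ as in Step 3, and replace it by $0$ if it is not regular. With $u=x-\bar x(z)$ as in Step 1, put
$$\tilde F=u^T\tilde Wu+\lambda(\|u\|^2-\rho).$$
Condition on $(z,\tilde z,\tilde H)$. The law of $x$ is still its posterior given $z$. So the blocks $u_b$ are independent and centered, and their covariances are dominated by $\mathsf E[x_bx_b^T|z]\preceq a^2I$. It follows that $u^T\tilde Wu$ has conditional mean zero. By (13), its conditional variance is
$$4\sum_{b<b'}\mathsf E(u_b^T\tilde W_{bb'}u_{b'})^2\le4\sum_{b<b'}\mathsf E(x_b^T\tilde W_{bb'}x_{b'})^2\le\frac{162E^2}M .$$
Using (12) again,
$$\mathsf E\tilde F=0,\qquad\operatorname{Var}\tilde F\le C\theta^2. \tag{15}$$

Let $A=\tilde W+\lambda I$, so that $0\preceq A\preceq2\lambda I$. Let $d=\bar x(z)-\bar x(\tilde z)$ and $g=Ad/\sqrt{d^TAd}$, with $g=0$ if $Ad=0$. Completing the square gives
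$$(u+d)^TA(u+d)\ge u^TAu-(g^Tu)^2 .$$
When the coupled pairs agree and $W$ is regular, this says that $F\ge\tilde F-(g^Tu)^2$.

The vector $g$ is a function of $(z,\tilde z,\tilde H)$, and $\|g\|^2\le2\lambda$. Hence
$$\mathsf E(g^Tu)^2\le2\lambda a^2=12\sqrt{B/s}\;E/\sqrt M\to0 .$$
Therefore $\mathsf P\{\tilde F-F>\theta^2/24\}\le\delta+o(1)$. Applying (2) with (14) and (15) yields $\liminf\delta\ge\theta^2/(C+\theta^2)$. This completes the proof of Theorem V.1. ∎

## VI. General Measurement Matrices

Throughout this section, $\mathcal X=\mathcal X_S$.

### A. Optimality of the Exponent $3/2$

**Theorem VI.1.** *Let $S\le N^{2/3-\eta}$ for a fixed $\eta\in(0,2/3)$, and let $M/D^{3/2}\to0$.*

1. *If $\mathsf P\{\|Hx\|\le\|x\|\}\ge p$ for all $x\in\mathcal X_S$, then $\liminf\delta(\mathcal E_H,\mathcal F_0)\ge p$.*
2. *If the columns of $H$ have norm at most $1$ almost surely, then $\liminf\delta(\mathcal E_H,\mathcal F_0)\ge1/324$.*

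Gaussian matrices satisfy the first condition with $p=1/2$. They are therefore order-optimal among ensembles that do not amplify the signal. The exponent $2/3$ cannot be increased, because $H=I$ is lossless with $N$ rows.

*Proof.* Use the block prior with $s=S$, $B=\lfloor N/S\rfloor$, and $a^2=\eta\log B$, and give the nonzero entries independent random signs. Then $E=Sa^2$ has the order of $D$.

Let $\Lambda(z)$ be the marginal density of $z$ relative to $\mathcal N(0,I)$. Under the marginal law of $z$,
$$\mathsf E\Lambda(z)=\Big(1+\frac{\cosh a^2-1}B\Big)^S\le\exp(SB^{\eta-1})\le e^{2\sqrt S}.$$
Since $\imath_2=E/2+x^Tn-\log\Lambda(z)$, Markov's inequality gives $\imath_2\ge E/2-O_{\mathsf P}(\sqrt E)$.

Let $q$ be the density of $\mathcal N(0,(1+E/M)I_M)$. The ratio of $q(y)$ to the marginal density of $y$ given $H$ has mean $1$. Markov's inequality now gives
$$\imath_1\le\frac M2\log\Big(1+\frac EM\Big)+\frac{\|Hx\|^2-E+2n^THx-\frac EM(\|n\|^2-M)}{2(1+E/M)}+O_{\mathsf P}(1).$$
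On the event $\|Hx\|^2\le E$, it follows that
$$\imath_2-\imath_1\ge\tfrac M2\psi(E/M)-O_{\mathsf P}(\sqrt E).$$
The right side tends to infinity in probability, because $M\ll E^{3/2}$. By (3), $\delta\ge\mathsf P\{\|Hx\|^2\le E\}-o(1)$. This proves Part 1.

For Part 2, condition on $H$ and on the support of $x$. Then $\|Hx\|^2\le E+X$, where $X$ is a centered quadratic polynomial in the signs. Bonami's inequality gives $\mathsf EX^4\le81(\mathsf EX^2)^2$. Unless $X\equiv0$, the Cauchy–Schwarz and Hölder inequalities give
$$\mathsf P\{X\le0\}\ge\frac{(\mathsf E|X|)^2}{4\,\mathsf EX^2}\ge\frac{(\mathsf EX^2)^2}{4\,\mathsf EX^4}\ge\frac1{324}. \qquad ∎$$

### B. Deterministic and Structured Matrices

**Theorem VI.2.** *Let $M=o(N)$. Suppose that $H$ has unit-norm columns and takes at most $e^{o(N)}$ values. Then $\delta(\mathcal E_H,\mathcal F_\varepsilon)\to1$ for every $S\ge1$ and every fixed $\varepsilon\ge0$.*

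This covers every deterministic matrix, as well as randomly subsampled Hadamard matrices. It is consistent with Section IV because the separating decision problem is tailored to the set of possible matrices.

*Proof.* Fix $a,\eta,R>0$. Let $x$ have a single nonzero entry $a$ at a uniform position $J$. Put
$$\mathcal A(z)=\{j:z_j>a/2\},\qquad p=\Phi\big(-a/(2\sqrt{1+\varepsilon})\big).$$
Let $\mathscr C$ be the family of all sets $\{j:h_j^Ty>t\}$, as $y$, $t$, and the value of $H$ vary. Halfspaces in $\mathbb R^M$ have VC dimension $M+1$, so Sauer's lemma gives $|\mathscr C|=e^{o(N)}$.

Call a set $\mathcal A$ *spread* if $|\mathcal A\cap\mathcal C|\le p|\mathcal C|+\eta N$ for all $\mathcal C\in\mathscr C$. In $\mathcal F_\varepsilon$, the indices $j\ne J$ belong to $\mathcal A(z)$ independently with probability $p$. By Hoeffding's inequality and a union bound, the event
$$\Omega=\{J\in\mathcal A(z)\text{ and }\mathcal A(z)\text{ is spread}\}$$
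has probability $1-p-o(1)$.

Now let $z$ be produced from $(H,y)$ by any kernel. Let $\Lambda_j=\exp(ah_j^Ty-a^2/2)$ be the likelihood ratio of position $j$ against $x=0$. Its level sets belong to $\mathscr C$. So, for spread $\mathcal A$,
$$\sum_{j\in\mathcal A}\Lambda_j=\int_0^\infty|\mathcal A\cap\{j:\Lambda_j>t\}|\,dt\le p\sum_j\Lambda_j+\eta NR+\sum_j(\Lambda_j-R)_+ .$$
Divide by $N$ and take expectations under $x=0$, where $\mathsf E\Lambda_j=1$ and $\mathsf E\Lambda_j^2=e^{a^2}$. This shows that $\Omega$ now has probability at most $p+\eta R+e^{a^2}/R$. Hence
$$\liminf\delta\ge1-2p-\eta R-e^{a^2}/R.$$
Let $\eta\to0$, then $R\to\infty$, and then $a\to\infty$. ∎

### C. Incoherent Matrices with Permuted Columns

**Theorem VI.3.** *Let $H$ be a deterministic matrix with $N\ge2$ unit-norm columns and coherence $\mu=\max_{i\ne j}|h_i^Th_j|$. Let $\Pi$ be a uniformly random permutation matrix. Then*
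$$\Delta(\mathcal E_{H\Pi},\mathcal F_0)\le C\,(\mu S^3\log^3N)^{1/6}.$$

Matrices with $\mu\le C\sqrt{(\log N)/M}$ exist. Thus the same matrix can be at distance tending to $1$ from the SSNM before its columns are permuted, and at distance tending to $0$ afterwards.

The proof uses an auxiliary coupling, obtained by the smoothing and interpolation method of [22]. Write $\xi^\downarrow$ for the nonincreasing rearrangement of $\xi$.

**Lemma VI.4.** *The vectors $\xi\sim\mathcal N(0,H^TH)$ and $n\sim\mathcal N(0,I_N)$ can be coupled so that $\mathsf E\|\xi^\downarrow-n^\downarrow\|_\infty\le C\mu^{1/3}\sqrt{\log N}$.*

*Proof.* Assume $\mu>0$. Put $L=\log(2N)$, $h=\mu^{1/3}\sqrt L$, and $\beta=L^{3/2}/h^2$. Then $L/\beta\le h$ and $\mu\beta=h$. By Kantorovich duality, it suffices to show that $|\mathsf EF(\xi^\downarrow)-\mathsf EF(n^\downarrow)|\le Ch$ for every $F$ that is $1$-Lipschitz in $\|\cdot\|_\infty$.

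Call $f$ *$b$-smooth* if $\sum_i|\partial_if|\le1$ and $\sum_{i,j}|\partial_{ij}f|\le b$. If the $f_l$ are $b$-smooth and $\nu_l>0$, differentiation shows that $\pm\beta^{-1}\log\sum_l\nu_le^{\pm\beta f_l}$ is $(b+2\beta)$-smooth.

Let $\phi(t)=(1+e^{-t})^{-1}$. Define $q_k(\xi)$ by $\sum_l\phi(\beta(\xi_l-q_k))=k-\frac12$. Evaluating the sum at $\xi^\downarrow_k\pm L/\beta$ shows that $|q_k-\xi_k^\downarrow|\le h$. Implicit differentiation gives
$$\partial_iq_k=\frac{\phi_i'}{\sum_l\phi_l'},\qquad \partial_{ij}q_k=\beta\,\frac{\sum_l\phi_l''\,(1_{l=i}-\partial_iq_k)(1_{l=j}-\partial_jq_k)}{\sum_l\phi_l'},$$
where $\phi_l'$ and $\phi_l''$ are evaluated at $\beta(\xi_l-q_k)$. Since $|\phi''|\le\phi'$, each $q_k$ is $4\beta$-smooth.

At most $(N+1)^{2l+1}$ nonincreasing vectors $w\in(h\mathbb Z)^N$ satisfy $\|w\|_\infty=lh$. Give each of them weight $\nu_w=(N+1)^{-3l-2}$, so that $\sum_w\nu_w\le1$. Define
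$$g_w=\frac1\beta\log\sum_{k}2\cosh\big(\beta(q_k-w_k)\big),\qquad f=-\frac1\beta\log\sum_w\nu_we^{-\beta(F(w)+g_w)} .$$
We have $-h\le g_w(\xi)-\|\xi^\downarrow-w\|_\infty\le2h$. So the series converges locally uniformly with two derivatives, $f$ is $8\beta$-smooth, and $f(\xi)\ge F(\xi^\downarrow)-h$. Keeping only the term in which $w$ is $\xi^\downarrow$ rounded toward zero gives
$$f(\xi)\le F(\xi^\downarrow)+5h+3h\|\xi\|_\infty/\sqrt L .$$
Both Gaussian vectors have expected maximum norm at most $\sqrt{2L}$. Finally, Gaussian interpolation between covariances that differ entrywise by at most $\mu$ gives $|\mathsf Ef(\xi)-\mathsf Ef(n)|\le4\mu\beta=4h$. ∎

*Proof of Theorem VI.3.* We may assume that $\mu S^3\log^3N$ is small, so that $4S\mu\le1$. Let $G=(H\Pi)^TH\Pi$ and $\xi=(H\Pi)^Tn_0$, where $n_0$ is the measurement noise. The ranking of the entries of $\xi$ is uniform and independent of $\xi^\downarrow$. Couple $n^\downarrow$ with $\xi^\downarrow$ by Lemma VI.4, and arrange it according to that ranking. This gives $n\sim\mathcal N(0,I)$ with
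$$\mathsf E\|\xi-n\|_\infty\le C\mu^{1/3}\sqrt{\log N}.$$

Fix a finitely supported prior $\pi$, and put $z=x+n$. With $u=x'-x$, the two posteriors are $\pi_i(x')\propto\pi(x')e^{\ell_i(u)}$, where
$$\ell_1(u)=\xi^Tu-\tfrac12u^TGu,\qquad\ell_2(u)=n^Tu-\tfrac12\|u\|^2 .$$
If $\pi_1$ has the larger normalizing constant, then $\pi_2/\pi_1\ge e^{-|\ell_1-\ell_2|}$, and symmetrically otherwise. Writing $\langle\cdot\rangle_i$ for the average under $\pi_i$, we obtain
$$\mathrm{TV}(\pi_1,\pi_2)\le\sum_{i=1}^2\big\langle\|\xi-n\|_\infty\|u\|_1+\mu\|u\|_1^2\big\rangle_i. \tag{16}$$

A posterior sample has the same joint law with the data as $x$ has. So, for $x'\sim\pi_1$, the vector $\xi-Gu$ has the law of $\xi$. Hence $\mathsf E\langle\|Gu\|_\infty^2\rangle_1\le C\log N$. Since $u$ is $2S$-sparse,
$$\|u\|_1\le2S\big(\|Gu\|_\infty+\mu\|u\|_1\big),$$
and thus $\|u\|_1\le4S\|Gu\|_\infty$. The same argument applies to $\pi_2$ with $G=I$. Therefore $\mathsf E\langle\|u\|_1^2\rangle_i\le CS^2\log N$ for $i=1,2$.

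For nonnegative variables, $\mathsf E\min\{1,XY\}\le\sqrt{\mathsf EX\,\mathsf EY}$. So (16) yields
$$\mathsf E\,\mathrm{TV}(\pi_1,\pi_2)\le C(\mu^{1/3}S\log N)^{1/2}+C\mu S^2\log N .$$
The Bayes risks for a loss in $[0,1]$ differ by at most this amount. The randomization criterion completes the proof. ∎

## VII. Conclusion

We compared compressed sensing with direct observation over all decision problems with bounded loss. For Gaussian matrices, the familiar number of measurements $D\asymp S\log(eN/S)$ is the threshold for emulating the SSNM with slightly more noise. Emulation without extra noise has threshold $D^{3/2}$, and full equivalence has threshold $D^2$. Deterministic matrices with $o(N)$ rows achieve none of these properties, whereas sufficiently incoherent matrices with randomly permuted columns achieve all three.

We have determined the loss in signal-to-noise ratio only up to a constant factor, and its exact constant remains open. The condition $\mu(S\log N)^3\to0$ in Theorem VI.3 is also probably not sharp. Theorem V.1 suggests that the exponent $3$ might be lowered to $1$.

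## References

[1] A. Jung, S. Schmutzhard, F. Hlawatsch, Z. Ben-Haim, and Y. C. Eldar, "Minimum variance estimation of a sparse vector within the linear Gaussian model: An RKHS approach," arXiv:1304.3886, 2013.

[2] Y. Guo, S. Ghosh, H. Weng, and A. Maleki, "A note on the minimax risk of sparse linear regression," arXiv:2405.05344, 2024.

[3] D. Guo and S. Verdú, "Randomly spread CDMA: Asymptotics via statistical physics," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[4] A. Javanmard and A. Montanari, "Hypothesis testing in high-dimensional regression under the Gaussian random design model: Asymptotic theory," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[5] M. Celentano, A. Montanari, and Y. Wei, "The Lasso with general Gaussian designs with applications to hypothesis testing," *Ann. Statist.*, vol. 51, 2023.

[6] M. Ndaoud and A. B. Tsybakov, "Optimal variable selection and adaptive noisy compressed sensing," *IEEE Trans. Inf. Theory*, vol. 66, 2020; arXiv:1809.03145.

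[7] Yu. I. Ingster, A. B. Tsybakov, and N. Verzelen, "Detection boundary in sparse regression," *Electron. J. Statist.*, vol. 4, 2010.

[8] L. Le Cam, *Asymptotic Methods in Statistical Decision Theory*. Springer, 1986.

[9] E. Torgersen, *Comparison of Statistical Experiments*. Cambridge Univ. Press, 1991.

[10] A. R. Swensen, "Deficiencies between linear normal experiments," *Ann. Statist.*, vol. 8, 1980.

[11] L. D. Brown and M. G. Low, "Asymptotic equivalence of nonparametric regression and white noise," *Ann. Statist.*, vol. 24, 1996.

[12] M. Nussbaum, "Asymptotic equivalence of density estimation and Gaussian white noise," *Ann. Statist.*, vol. 24, 1996.

[13] A. Meister, "Asymptotic equivalence of functional linear regression and a white noise inverse problem," *Ann. Statist.*, vol. 39, 2011.

[14] M. Jirak, A. Meister, and A. Rohde, "Asymptotic equivalence for nonparametric additive regression," arXiv:2602.10274, 2026.

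[15] B. Axelrod, S. Garg, Y. Han, V. Sharan, and G. Valiant, "On the statistical complexity of sample amplification," arXiv:2201.04315, 2022.

[16] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford Univ. Press, 2013.

[17] A. Prasadan and M. Neykov, "Information theoretic limits of robust sub-Gaussian mean estimation under star-shaped constraints," arXiv:2412.03832, 2024.

[18] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[19] G. Reeves and H. D. Pfister, "The replica-symmetric prediction for compressed sensing with Gaussian matrices is exact," arXiv:1607.02524, 2016.

[20] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[21] M. Brennan and G. Bresler, "Reducibility and statistical-computational gaps from secret leakage," in *Proc. COLT*, 2020.

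[22] V. Chernozhukov, D. Chetverikov, and K. Kato, "Comparison and anti-concentration bounds for maxima of Gaussian random vectors," *Probab. Theory Related Fields*, vol. 162, 2015.
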